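\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\go}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Howe correspondence for nonsingular forms]{The Howe correspondence for nonsingular forms and the algebras generated by two differential operators}
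\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non degenerate quadratic form and its Laplacian generate a copy of $\go{sl}_2$ which is in Howe duality with the orthogonal group. Rubenthaler asked what becomes of this duality for forms of higher degree. We answer this question for all nonsingular forms. Let $P$ and $Q$ be nonsingular forms of degrees at least two on $V$ and $V^*$, not both quadratic, and let $\Gamma$ be their finite group of common symmetries. We prove that $\C[V]=\bigoplus_\sigma\sigma\otimes M_\sigma$, where $\sigma$ runs over the irreducible representations of $\Gamma$ and the $M_\sigma$ are simple, pairwise non isomorphic modules for the Lie algebra $\go a$ generated by $P(x)$ and $Q(\partial)$. We give a necessary and sufficient geometric condition for these two operators to generate the associative algebra $\R$ of all $\Gamma$-invariant differential operators. When it holds and the pair $(P,Q)$ is indecomposable, we determine $\go a$: it is the derived algebra of $\R$, or of the skew elements of $\R$ for an explicit anti-involution. In particular two general forms of coprime degrees generate the whole Weyl algebra as a Lie algebra. The correspondence is also proved for a singular form and its conjugate, provided a general fibre of the gradient map spans $V$.
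\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V=\C^n$. The operators $\sum x_i^2$ and $\sum\partial_i^2$ generate a Lie algebra $\go{sl}_2$ which commutes with $O(n)$. The theory of spherical harmonics gives a decomposition
\begin{equation}\label{eq-classical}
\C[V]=\bigoplus_k\mathcal H_k\otimes M(k),
\end{equation}
where the $\mathcal H_k$ are distinct simple $O(n)$-modules and the $M(k)$ are distinct simple lowest weight modules for $\go{sl}_2$. This is the basic example of a Howe correspondence \cite{Ho}.

In the introduction of \cite{Ru2}, Rubenthaler asks whether there is a similar theory for an arbitrary irreducible form. He studies the determinant of a simple Jordan algebra, for which he had obtained a correspondence in \cite{Ru1}. Levasseur \cite{Le} extended that correspondence to multiplicity free spaces with a one dimensional quotient (see also \cite{Ru3}). In all these cases the form has a large symmetry group, the operators which preserve degrees commute with each other, and computations reduce to $b$-functions. A general form has none of these properties.

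The Lie algebra which replaces $\go{sl}_2$ is itself poorly known. The fact that it has infinite dimension goes back to Igusa \cite{Ig}. In the cases above this is true of each homogeneous component (\cite{Ru2}, \cite{Le}).

In this paper we consider the opposite case, where the forms define smooth projective hypersurfaces. Let $P$ be a form of degree $d\geq2$ on $V$ and $Q$ a form of degree $e\geq2$ on $V^*$, with $(d,e)\ne(2,2)$. Suppose that the gradient of each vanishes only at the origin. No relation between $P$ and $Q$ is assumed. Let $\D$ be the Weyl algebra of $V$, let $\Gamma\subset GL(V)$ be the group which fixes $P$ and $Q$, and put $\R=\D^\Gamma$. Denote by $\go a$ the Lie algebra and by $\A$ the associative algebra generated by
$$X=P(x),\qquad Y=Q(\partial).$$
We prove the following results.

\smallskip
\noindent a) The analogue of \eqref{eq-classical} always holds for the pair $(\Gamma,\go a)$ (Theorem \ref{th-howe}).

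\smallskip
\noindent b) One has $\A=\R$ if and only if there are no subspaces $0\neq U\subset W\subset V$ such that $P|_W$ is invariant under translation by $U$ and $Q|_{U^\perp}$ is invariant under translation by $W^\perp$ (Theorem \ref{th-assoc}).

\smallskip
\noindent c) If $\A=\R$ and $(P,Q)$ is not a sum of two pairs in separate variables, then $\go a=[\go r,\go r]$. Here $\go r$ is either $\R$ or the space of skew elements of an explicit anti-involution of $\R$ (Theorem \ref{th-lie}).

\smallskip
For example, every differential operator with polynomial coefficients is a linear combination of iterated commutators of the Laplacian and one general cubic form.

The closest earlier result to b) is the theorem of Levasseur and Stafford \cite{LS}, which followed work of Wallach \cite{Wa}: for a finite group $\Gamma$, the algebra $\D^\Gamma$ is generated by \emph{all} the invariant polynomials and \emph{all} the invariant operators with constant coefficients. Knop \cite{Kn} studied more generally the subalgebras over whose symbols $\gr\D$ is finite. We keep from \cite{LS} the plan of proving a birational statement first, but no such finiteness is available for $\A$ in general. Our birational statement is also related to the work of Mendes and Radeschi \cite{MR}, who characterize the rings of invariants of finite real orthogonal groups by means of the Laplacian. Concerning c), Andrist and Arzhantsev \cite{AA} studied the Lie algebra generated by $x^d$ and $\xi^e$ under the Poisson bracket of $\C[x,\xi]$. It has infinite codimension unless $\{d,e\}=\{2,3\}$. So c) cannot be obtained from the Poisson brackets of $P$ and $Q$ alone, even for $n=1$.

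\subsection{}
The paper is organized as follows.

In Section 2 we study the Hamiltonian flows of $P$ and $Q$ on $T^*V$. We prove that an irreducible biconical subvariety which is stable under both flows is a linear subspace. All our results on nonsingular forms depend on this fact.

In Section 3 we find a polynomial $c$ and an operator $c'$ with constant coefficients such that $c'^{\,j}\,r\,c^j\in\A$ for every $r\in\R$ of degree at most $2^j$. Thus the denominators needed to write $r$ in terms of $X$ and $Y$ grow only logarithmically with the degree of $r$.

The next three sections remove these denominators at a cost which is polynomial in $j$, hence eventually less than $2^j$. Section 4 does so in the module $\C[V]$, which gives a). Section 5 does so in $\D$, using Gabber's theorem and a degree bound of Aschenbrenner and Leykin, which gives b). Section 6 applies the same method to the adjoint action of $\go a$, viewed as a pair of forms on $V\oplus V$, which gives c).

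Section 7 extends a) to a class of singular forms. It includes all hypersurfaces with isolated singularities whose total Milnor number is less than $(d-2)(d-1)^{n-2}$. Pairs with an infinite symmetry group are not considered in this paper.

\section{Pairs of forms and their stable subspaces}

\subsection{Definitions and basic properties}\label{ss-def}\hfill

Let $V$ be a complex vector space of dimension $n\geq1$, with coordinates $x_i$, and let $\xi_i$ be the dual coordinates on $V^*$. Let $P\in\C[V]$ and $Q\in\C[V^*]$ be forms of degrees $d=p+1$ and $e=q+1$, where $p,q\geq1$ and $pq>1$. Their gradient maps are
$$\varphi=dP:V\to V^*,\qquad \psi=dQ:V^*\to V.$$
The pair $(P,Q)$ is \emph{nonsingular} if $\varphi$ and $\psi$ vanish only at $0$. They are then finite and surjective. The present subsection applies to all pairs. From 2.2 to the end of Section 6 the pair is supposed to be nonsingular.

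We keep the notations $\D,\Gamma,\R,X,Y,\go a,\A$ of the introduction; $\A$ contains $1$. Let $\D_k$ be the span of the $x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le k$, and put $\R_k=\R\cap\D_k$. Then $\gr\D=\cO:=\C[T^*V]$, where $T^*V=V\times V^*$, with the Poisson bracket
$$\{f,g\}=\sum_i(\partial_{\xi_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{\xi_i}g).$$
Let $E$ be the Euler operator. An operator $a$ has \emph{weight} $k$ if $[E,a]=ka$, and a subspace of $\D$ is \emph{graded} if it is stable under $\ad E$. We write $a\mapsto a^t$ for the anti-automorphism of $\D$ with $x_i^t=x_i$ and $\partial_i^t=-\partial_i$. It commutes with $GL(V)$ and preserves $\A$ and $\R_k$.

Let $\cP\subset\cO^\Gamma$ be the unital Poisson algebra generated by $P$ and $Q$. It is bigraded by the degrees in $x$ and $\xi$. Put
$$B=\cP\cap\C[V],\qquad B'=\cP\cap\C[V^*].$$
Note that $f(x,0)\in B$ for all $f\in\cP$. Replacing Poisson brackets by commutators, we see that a nonzero $f\in\cP$ of bidegree $(a,b)$ is the symbol of an element of $\A\cap\D_{a+b}$ of weight $a-b$. Such an operator involves only monomials $x^\alpha\partial^\beta$ with $(|\alpha|,|\beta|)=(a-i,b-i)$, $i\geq0$. Identifying $\C[V^*]$ with $\C[\partial]$, we get in particular
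$$B\subset\A,\qquad B'\subset\A.$$

Let $\cL_1=\C P+\C Q$ and $\cL_{m+1}=\{\cL_1,\cL_m\}$. The operators $\ad P$ and $\ad Q$ add $(p,-1)$ and $(-1,q)$ to the bidegree $(a,b)$. Both therefore raise $ea+db$ by $pq-1$. Hence $\cL_m$ is spanned by bihomogeneous elements, whose bidegrees satisfy
\begin{equation}\label{eq-bidegree}
e(a-1)+d(b-1)=(pq-1)m.
\end{equation}

The Hamiltonian flows of $P$ and $Q$ are, up to sign, the \emph{shears}
$$u_\lambda(x,\xi)=(x,\xi+\lambda\varphi(x)),\qquad v_\lambda(x,\xi)=(x+\lambda\psi(\xi),\xi).$$
One has $f\circ u_\lambda=\exp(-\lambda\ad P)f$ and $f\circ v_\lambda=\exp(\lambda\ad Q)f$. The torus $\TT=(\C^*)^2$, which rescales $x$ and $\xi$ separately, normalizes these two one parameter groups. The shears and $\TT$ preserve $\cP$.

\begin{definition}
A Zariski closed subset of $T^*V$ is called stable if it is preserved by $\TT$ and by the shears.
\end{definition}

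The irreducible components of a stable set are stable. The stable linear subspaces are the products $W\times W'$ of subspaces with $\varphi(W)\subset W'$ and $\psi(W')\subset W$.

\subsection{Linearity of the stable subvarieties}

\begin{theorem}\label{th-linear}
Every irreducible stable subset $Z\subset T^*V$ is a linear subspace $W\times W'$, with $\varphi(W)=W'$ and $\psi(W')=W$. In particular $\dim W=\dim W'$.
\end{theorem}

\begin{proof}
Suppose $Z\ne\{0\}$. If $(x,0)\in Z$ then $(x,\varphi(x))\in Z$, so $Z\not\subset V\times0$. Similarly $Z\not\subset0\times V^*$. Hence $Z$ defines an irreducible subvariety $\overline Z\subset\PP(V)\times\PP(V^*)$, say of dimension $N$. Let $h,h'$ be the two hyperplane classes and put $z_i=h^ih'^{\,N-i}\cdot\overline Z\geq0$.

The set $Z'=(\varphi\times\mathrm{id})(Z)\subset V^*\times V^*$ is closed, irreducible and biconical. It is preserved by the maps $(y,\xi)\mapsto(y,\xi+\lambda y)$, so its ideal is preserved by the derivation $\sum y_i\partial_{\xi_i}$. This derivation is the raising operator of the natural action of $\go{sl}_2$ on $\C[V^*\times V^*]$. For $a\le b$, its $(b-a)$-th power thus maps the polynomials of bidegree $(a,b)$ onto those of bidegree $(b,a)$. It follows that
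$$\dim\C[Z']_{a,b}\geq\dim\C[Z']_{b,a}\qquad(a\le b).$$
By the projection formula, the leading form of the Hilbert polynomial of $Z'$ is a positive multiple of
$$G(a,b)=\sum_i\binom Ni p^iz_i\,a^ib^{N-i}.$$
Therefore $G(1-\varepsilon,1+\varepsilon)\geq G(1+\varepsilon,1-\varepsilon)$ for $0\le\varepsilon<1$. Differentiating at $\varepsilon=0$ gives the first of the inequalities
$$\sum_i\binom Ni(N-2i)\,p^iz_i\geq0,\qquad \sum_i\binom Ni(2i-N)\,q^{N-i}z_i\geq0 .$$
The second is obtained by exchanging $P$ and $Q$. Multiply them by $p^{-N/2}$ and $q^{-N/2}$ and add:
$$\sum_i\binom Ni(N-2i)\bigl(p^{\,i-N/2}-q^{N/2-i}\bigr)z_i\geq0 .$$
As $pq>1$, the coefficient of $z_i$ is negative whenever $i\ne N/2$. Hence $z_i=0$ for $i\neq N/2$.

Let $W$ and $W'$ be the projections of $Z$, which are closed cones. If the image of $\overline Z$ in $\PP(V)$ has dimension $s$, then $z_s>0$, so $s=N/2$. The same holds in $\PP(V^*)$. By dimension, $Z=W\times W'$ and $\dim W=\dim W'$. Stability gives $W'+\C\varphi(W)\subset W'$. As $\varphi$ is finite and $W'$ is irreducible, $\varphi(W)=W'$. So $W'$ is closed under addition, and is a linear subspace. The same argument applies to $W$.
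\end{proof}

\begin{rem}\label{rem-plane}
Every nonzero stable subspace $W\times W'$ contains a stable plane $\C x_0\times\C\varphi(x_0)$. Indeed $\psi\varphi$ induces an endomorphism of $\PP(W)$, and an endomorphism of a projective space has a fixed point $[x_0]$.
\end{rem}

\subsection{The stable subspace generated by a point}\hfill

Let $\cW_i$ be the set of products $u_{\lambda_1}v_{\mu_1}\cdots u_{\lambda_i}v_{\mu_i}$, and put $\cW=\cW_{2n}$. For $z\in T^*V$ let $Z(z)$ be the closure of $\cW\,\TT z$.

\begin{lemma}\label{lem-hull}\hfill

\noindent 1) $Z(z)$ is the smallest stable set containing $z$, and it is a linear subspace.

\noindent 2) There is a constant $C_0$ with the following property. If $f\in\cO$ has degree at most $k$ and $w\in\cW$, then $f\circ w$ is a linear combination of brackets $\{F_1,\{F_2,\dots,\{F_l,f\}\dots\}\}$ with $F_i\in\{P,Q\}$ and $0\le l\le C_0k$.
\end{lemma}

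\begin{proof}
The closures $Z_i$ of $\cW_i\TT z$ form an increasing sequence of irreducible $\TT$-invariant sets. Hence $Z_i=Z_{i+1}$ for some $i\le2n$. This $Z_i$ is stable and equals $Z_{2n}$, and Theorem \ref{th-linear} gives 1). For 2), note that the exponential series of a shear applied to $f$ stops after $\deg f$ steps, and that a shear multiplies degrees by at most $\max(p,q)$. Only $4n$ shears occur in $w$.
\end{proof}

\begin{prop}\label{prop-window}
There is a constant $C_1$ such that, for every $m\geq1$ and every $z\ne0$ in $T^*V$, one can find $l\in[m,C_1m]$ and $f\in\cL_l$ with $df(z)\neq0$.
\end{prop}

\begin{proof}
Take $C_1=1+C_0(d+e)$ and suppose that the assertion fails for $m$ and $z$. Let $f\in\cL_m$, $w\in\cW$ and $\tau\in\TT$. By Lemma \ref{lem-hull}, $f\circ w\circ\tau$ lies in $\sum_{m\le l\le C_1m}\cL_l$, so $df(w\tau z)=0$. Hence the Hamiltonian vector fields of the elements of $\cL_m$ vanish on $Z(z)$, and in particular on a stable plane.

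The fields of $P$ and $Q$ are tangent to this plane. In coordinates $(s,t)$ they restrict to nonzero multiples of $s^p\partial_t$ and $t^q\partial_s$, which are, up to scalars, the Hamiltonian fields of $s^d$ and $t^e$ for the standard bracket of $\C[s,t]$. Consequently every iterated bracket of at least $m$ factors $s^d$, $t^e$ is constant. But $(\ad t^e)^ks^k$ and $(\ad s^d)^kt^k$ are nonzero multiples of $t^{qk}$ and $s^{pk}$. Starting from $s^d$, this produces non constant brackets of arbitrary length, a contradiction.
\end{proof}

\section{The polynomials contained in $\A$}

\subsection{The field of fractions of $B$}

\begin{prop}\label{prop-field}
The group $\Gamma$ is finite, $\Frac B=\C(V)^\Gamma$, and $\Frac B'=\C(V^*)^\Gamma$.
\end{prop}

\begin{proof}
The set
$$\Sigma=\{(z,z')\in T^*V\times T^*V\mid f(z)=f(z')\text{ for all }f\in\cP\}$$
is stable for the nonsingular pair $(P(x)+P(y),\,Q(\xi)+Q(\eta))$ on $V\oplus V$. By Theorem \ref{th-linear} it is a finite union of stable subspaces $W_i\times W_i'$. Restricting to the zero section we obtain
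\begin{equation}\label{eq-relation}
\{(x,y)\mid b(x)=b(y)\text{ for all }b\in B\}=\bigcup_iW_i .
\end{equation}

Suppose that the first projection $W_i\to V$ is onto. We have $P(x)=P(y)$ on $W_i$. So if $(u,0)\in W_i$, then $P$ is invariant under translation by $u$, whence $\varphi(u)=\varphi(0)=0$ and $u=0$. Thus $W_i$ is the graph of some $\gamma\in GL(V)$ which fixes $P$. Then $W_i'$ contains all the $(\varphi(x),\varphi(\gamma x))$, that is, the graph of the contragredient of $\gamma$. As $Q(\xi)=Q(\eta)$ on $W'_i$, we get $\gamma\in\Gamma$. Conversely the graph of each $\gamma\in\Gamma$ lies in one of the $W_i$, and hence equals it. So $\Gamma$ is finite.

Choose a finitely generated subalgebra $B_0\subset B$ which defines the same relation \eqref{eq-relation}. The dominant morphism $V/\Gamma\to\operatorname{Spec}B_0$ is injective on a dense open set, hence birational. The proof for $B'$ is the same.
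\end{proof}

\begin{lemma}\label{lem-local}\hfill

\noindent 1) There are bihomogeneous elements $g_i=\sum_kg_{ik}(x)\xi_k$ of $\cP$, $1\le i\le n$, with $\det(g_{ik})\neq0$.

\noindent 2) For each $r\in\R$ there is a nonzero $b\in B$ with $br\in\A$ and $rb\in\A$.
\end{lemma}

\begin{proof}
Choose algebraically independent forms $b_1',\dots,b_n'\in B'$, of degrees $k_i$. Then $(\ad P)^{k_i-1}b_i'$ is a nonzero multiple of
$$g_i=\sum_k(\partial_{\xi_k}b_i')(\varphi(x))\,\xi_k .$$
The determinant is nonzero because $\varphi$ is dominant.

The $g_i$ are symbols of first order operators $D_i\in\A$. The ordered monomials in the $D_i$ form a basis, on the left and on the right over $\C(V)$, of the differential operators with rational coefficients. They are $\Gamma$-invariant, so the coefficients of $r$ lie in $\C(V)^\Gamma=\Frac B$. It remains to clear denominators.
\end{proof}

This proof uses only the conclusion of Proposition \ref{prop-field} and the dominance of $\varphi$.

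\subsection{A logarithmic bound for the denominators}\hfill

Let $S\subset\C[V]$ be the set of the forms $\partial_{x_k}f(x,0)$ and $\partial_{\xi_k}f(x,0)$, where $f$ runs over the bihomogeneous elements of all the $\cL_m$.

\begin{lemma}\label{lem-S}\hfill

\noindent 1) $S$ is contained in a finitely generated $B$-submodule of $\C(V)$.

\noindent 2) There is a number $\rho\in(0,1)$ such that, for $N$ large, every form of degree $N$ is a sum of products $sg$ with $s\in S$ and $\deg g\le\rho N$.
\end{lemma}

\begin{proof}
1) Let $b_1,\dots,b_n\in B$ be algebraically independent. For $f\in\cP$, the polynomials
$$\{f,b_i\}(x,0)=\sum_k\partial_{\xi_k}f(x,0)\,\partial_{x_k}b_i,\qquad
\{g_i,f\}(x,0)=\sum_kg_{ik}\,\partial_{x_k}f(x,0)$$
belong to $B$. Hence $S$ lies in the $B$-module generated by the entries of the inverses of the matrices $(\partial_{x_k}b_i)$ and $(g_{ik})$.

2) Put $\kappa=(pq-1)/e$. A nonzero element of $S$ comes from some $f\in\cL_m$ of degree $0$ or $1$ in $\xi$. By \eqref{eq-bidegree} its degree lies between $\kappa m$ and $\kappa m+d$. Apply Proposition \ref{prop-window} to the points $(x,0)$, with $m=\lceil k/\kappa\rceil$. We obtain a constant $C_2>1$ such that, for every real $k\geq1$, the elements of $S$ with degree in $[k,C_2k]$ have no common zero except $0$.

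Now take $k=N/(nC_2)$. The ideal generated by these elements contains a regular sequence of $n$ forms of degree at most $N/n$. It therefore contains all the forms of degree $N$. The cofactors have degree at most $N-k$, so $\rho=1-1/(nC_2)$ is suitable.
\end{proof}

\begin{prop}\label{prop-log}
There is a nonzero $b\in B$ such that $b^j\,\C[V]^\Gamma_{\le2^j}\subset B$ for all $j\geq1$.
\end{prop}

\begin{proof}
Let $F$ be the $B$-module generated by $\C[V]_{\le N_0}$. We choose $N_0\geq 1$ so large that Lemma \ref{lem-S} applies for $N>N_0$, and that $F$ spans $\C(V)$ over $\Frac B$. The set $SF$ is contained in a finitely generated $B$-submodule of $\C(V)$. Hence $b_1SF\subset F$ for some nonzero $b_1\in B$. We claim that
$$b_1^{\,j}g\in F\quad\text{for every form $g$ of degree at most }N_0\rho^{-j}.$$
This is clear if $\deg g\le N_0$. Otherwise write $g=\sum s_ih_i$ with $s_i\in S$ and $\deg h_i\le N_0\rho^{-(j-1)}$. Then $b_1^{\,j}g=\sum(b_1s_i)(b_1^{\,j-1}h_i)\in F$, by induction on $j$.

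Averaging over $\Gamma$ is $B$-linear, and maps $F$ onto a finitely generated $B$-submodule of $\Frac B$. Let $b_2\in B$ be a common denominator of this submodule. If $\rho^{-l}\geq2$, the element $b=b_2b_1^{\,l}$ has the required property.
\end{proof}

\begin{theorem}\label{th-key}
There are nonzero homogeneous elements $c\in B$ and $c'\in B'$ such that
$$c'^{\,j}\,\R_{2^j}\,c^j\subset\A\qquad\text{for all }j\geq1 .$$
\end{theorem}

\begin{proof}
The algebra $\gr\R=\cO^\Gamma$ is a finite module over $\C[V^*]^\Gamma\otimes\C[V]^\Gamma$. Lifting homogeneous generators we obtain finitely many $r_i\in\R$ such that
$$\R_k\subset\sum_i\C[\partial]^\Gamma_{\le k}\;r_i\;\C[V]^\Gamma_{\le k}\qquad\text{for all }k.$$
By Lemma \ref{lem-local} there is a nonzero $b_0\in B$ with $r_ib_0\in\A$ for all $i$. Let $b$ be given by Proposition \ref{prop-log}, and let $b'\in B'$ be given by the same proposition with $P$ and $Q$ exchanged. For invariants $g'\in\C[\partial]$ and $g\in\C[V]$ of degree at most $2^j$,
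$$b'^{\,j}\,(g'r_ig)\,(b_0b)^j=(b'^{\,j}g')\,(r_ib_0)\,b_0^{j-1}\,(gb^j)\in\A .$$
Since $\A$ and $\R_k$ are graded, we may take for $c$ and $c'$ the components of highest weight of $b_0b$ and $b'$.
\end{proof}

\section{The Howe correspondence}

\subsection{Decomposition of the polynomials}\hfill

For an irreducible representation $\sigma$ of $\Gamma$ put $M_\sigma=\Hom_\Gamma(\sigma,\C[V])$. This is a graded $\R$-module. It is nonzero because $\Gamma$ acts faithfully on $V$.

\begin{lemma}\label{lem-interpolation}
Every $\Gamma$-equivariant endomorphism $L$ of $\C[V]_{\le l}$ is the restriction of an element of $\R_{3l}$.
\end{lemma}

\begin{proof}
One solves $\sum_{|\beta|\le l}a_\beta\,\partial^\beta x^\alpha=L(x^\alpha)$ by induction on $|\alpha|\le l$, and finds $\deg a_\alpha\le l+|\alpha|$. One then averages the operator $\sum a_\beta\partial^\beta$ over $\Gamma$.
\end{proof}

In particular the $M_\sigma$ are simple and pairwise non isomorphic over $\R$, as is well known. We now show that $X$ and $Y$ suffice.

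\begin{theorem}\label{th-howe}
Let $(P,Q)$ be a nonsingular pair. As a module for $\Gamma\times\go a$,
$$\C[V]=\bigoplus_{\sigma\in\widehat\Gamma}\sigma\otimes M_\sigma ,$$
and the $M_\sigma$ are simple, pairwise non isomorphic $\go a$-modules. The endomorphisms of $\C[V]$ which commute with $X$ and $Y$ are the linear combinations of elements of $\Gamma$.
\end{theorem}

\begin{proof}
All the assertions will follow if we show that every equivariant endomorphism $L$ of $\C[V]_{\le k}$ is the restriction of an element of $\A$.

Let $c,c'$ be as in Theorem \ref{th-key}, and put $l=k+j(\deg c+\deg c')$. The operator $c'^{\,j}$ maps $\C[V]_{\le k+j\deg c'}$ onto $\C[V]_{\le k}$, since it is the transpose of a multiplication. So $L=c'^{\,j}L_j$ for some equivariant map $L_j:\C[V]_{\le k}\to\C[V]_{\le l}$. Multiplication by $c^j$ is injective. Hence $c^jf\mapsto L_jf$ extends to an equivariant endomorphism of $\C[V]_{\le l}$, which is the restriction of some $r\in\R_{3l}$. The operator $c'^{\,j}rc^j$ agrees with $L$ on $\C[V]_{\le k}$. It belongs to $\A$ as soon as $3l\le2^j$, which holds for large $j$.
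\end{proof}

Each $M_\sigma$ is a lowest weight module: it is generated by any nonzero vector of least degree, and such a vector is killed by the elements of $\go a$ of negative weight.

\section{The associative algebra $\A$}

\subsection{Some left ideals of $\D$}\label{ss-ideals}\hfill

For a left ideal $I\subset\D$, let $\operatorname{Ch}(\D/I)\subset T^*V$ be the zero set of $\gr I$. All our ideals will be graded. Then $\gr I$ is bigraded, and it coincides with the ideal of symbols for the filtration by order. We use two known results.

\smallskip
\noindent (G) Every irreducible component of $\operatorname{Ch}(\D/I)$ is coisotropic \cite{Ga}.

\smallskip
\noindent (AL) Let $I=\sum\D f_i$ with $f_i\in\D_k$, and put $K=2(k^2/2+k)^{2^{2n-1}}$. For a monomial order compatible with the degree, $I$ has a Gr\"obner basis in $\D_K$; so $\gr I$ is generated in degrees at most $K$. Moreover each $f\in I$ can be written $\sum y_if_i$ with $\deg y_i\le\deg f+K$ (\cite{AL}, Theorem 0.1 and Corollary 0.3).

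\smallskip
What matters for us is that $K$ is a polynomial in $k$.

Let $\A_{(m)}$ be the span of the words of length at most $m$ in $X$ and $Y$. For a nonzero homogeneous element $b$ of $B$ or of $B'$, define the left ideals
$$I_j^m(b)=\D\,b^j\A_{(m)},\qquad I_j(b)=\D\,b^j\A .$$

\begin{lemma}\label{lem-char}
There is an integer $C$, depending on $b$, such that for all $j\geq1$ and $m\geq Cj$ the variety $\operatorname{Ch}(\D/I_j^m(b))$ is contained in a union of proper coisotropic stable subspaces.
\end{lemma}

\begin{proof}
The ideal $I_j^m(b)$ contains the iterated commutators of $b^j$ with at most $m$ operators $X$, $Y$. So $\gr I_j^m(b)$ contains the corresponding Poisson brackets. By Lemma \ref{lem-hull}, if $m\geq C_0j\deg b$ it contains $(b\circ w)^j$ for all $w\in\cW$. As the characteristic variety is $\TT$-invariant, it is contained in
$$\{z\mid b(w\tau z)=0\text{ for all }w\in\cW,\ \tau\in\TT\}=\{z\mid b\text{ vanishes on }Z(z)\}.$$
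This set is closed, stable and proper, so it is a finite union of proper stable subspaces. By (G), those which contain a component of the characteristic variety are coisotropic.
\end{proof}

\begin{prop}\label{prop-transfer}
Let $c,c'$ be as in Theorem \ref{th-key}. Suppose that there is a polynomial $m(j)$ such that $I_j(b)=I_j^{m(j)}(b)$ for $b=c,c'$ and all $j\geq 1$. Let $f,f'\in\R$ satisfy $f\in I_j(c)$ and $f'^{\,t}\in I_j(c')$ for all $j$. Then $f'\R f\subset\A$.
\end{prop}

\begin{proof}
Applying (AL) to $f$ and to $f'^{\,t}$, we can write
$$f=\sum_iy_i\,c^ja_i,\qquad f'=\sum_ka_k'\,c'^{\,j}y_k',$$
where $a_i,a_k'\in\A$ and the degrees of $y_i,y'_k$ are bounded by a polynomial in $j$. After averaging over $\Gamma$ we may suppose that $y_i,y_k'\in\R$. Given $r\in\R$, we have $y'_kry_i\in\R_{2^j}$ for $j$ large. Then $f'rf\in\A$ by Theorem \ref{th-key}.
\end{proof}

\subsection{Two generators for the invariant differential operators}

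\begin{definition}
A reducing flag for $(P,Q)$ is a pair of subspaces $0\ne U\subset W\subset V$ such that $P|_W$ is invariant under translation by $U$ and $Q|_{U^\perp}$ is invariant under translation by $W^\perp$. We allow $U=W$.
\end{definition}

The two conditions say that $\varphi(W)\subset U^\perp$ and $\psi(U^\perp)\subset W$. Thus $(U,W)\mapsto W\times U^\perp$ is a bijection from the reducing flags onto the proper coisotropic stable subspaces. In particular $\dim U=\operatorname{codim}W$.

\begin{theorem}\label{th-assoc}
Let $(P,Q)$ be a nonsingular pair. The operators $P(x)$ and $Q(\partial)$ generate the algebra $\D^\Gamma$ if and only if the pair has no reducing flag.
\end{theorem}

\begin{proof}
Suppose that there is no reducing flag. By Lemma \ref{lem-char} the characteristic variety of $\D/I_j^{Cj}(b)$ is empty, so $I_j^{Cj}(b)=\D$. Proposition \ref{prop-transfer} with $f=f'=1$ gives $\R\subset\A$.

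Conversely let $(U,W)$ be a reducing flag. The linear functions $\ell\in W^\perp$ and the derivations $\partial_u$, $u\in U$, commute with each other, and so generate a proper left ideal $I$ of $\D$. We have $\ell X=X\ell$ and $\partial_uX=X\partial_u+\partial_uP$, where $\partial_uP$ vanishes on $W$. Hence $IX\subset I$, and symmetrically $IY\subset I$. If $\A=\R$, then $I\cap\R$ is a proper two-sided ideal of $\R$. It is nonzero, since it contains $\prod_{\gamma\in\Gamma}\gamma\ell$ for every $\ell\in W^\perp$. This is impossible, because the ring of invariants of a finite group in $\D$ is simple \cite{Mo}.
\end{proof}

\begin{rem}
Reducing flags do occur. For $d,e\geq3$ take $P=x_1^{d-1}x_2+x_1x_2^{d-1}$, $Q=\xi_1^{e-1}\xi_2+\xi_1\xi_2^{e-1}$ and $U=W=\{x_2=0\}$. Here $\A\neq\R$, although the correspondence of Theorem \ref{th-howe} holds.
\end{rem}

\section{The Lie algebra $\go a$}

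\subsection{The doubled pair}\hfill

We say that a form $F$ \emph{splits} along an idempotent endomorphism $\pi$ if $F(v)=F(\pi v)+F(v-\pi v)$. The pair $(P,Q)$ is \emph{indecomposable} if $0$ and $1$ are the only idempotents $\pi$ of $V$ such that $P$ splits along $\pi$ and $Q$ splits along the transpose of $\pi$. We need the following observation of Harrison \cite{Ha}.

\begin{lemma}\label{lem-harrison}
The idempotents along which a nonsingular form $F$ of degree at least $3$ splits commute with each other.
\end{lemma}

\begin{proof}
Such an idempotent can be moved from one argument to another in the symmetric multilinear form of $F$. Hence
\begin{align*}
F(\pi\pi'a,b,c,\dots)&=F(a,\pi b,\pi'c,\dots)\\
&=F(\pi a,b,\pi'c,\dots)=F(\pi'\pi a,b,c,\dots).
\end{align*}
As $F$ is nonsingular, $\pi\pi'=\pi'\pi$.
\end{proof}

Let $\Theta$ be the set of $\theta\in GL(V)$ such that
$$\theta P=-P,\qquad\theta Q=(-1)^{e+1}Q .$$
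Equivalently, the anti-automorphism $a\mapsto\theta(a^t)$ sends $X$ to $-X$ and $Y$ to $-Y$. If $\Theta$ is not empty, it is a coset of $\Gamma$ whose elements normalize $\Gamma$ and have their squares in $\Gamma$. All these anti-automorphisms then induce the same anti-involution $\alpha$ of $\R$. We define a Lie algebra $\go r$ by
\begin{equation}\label{eq-r}
\go r=\R\ \text{ if }\Theta=\emptyset,\qquad \go r=\{r\in\R\mid\alpha(r)=-r\}\ \text{ if }\Theta\neq\emptyset .
\end{equation}

The Weyl algebra $\wt\D=\D\otimes\D$ of $\wt V=V\oplus V$ acts on $\D$ by $(a\otimes b)\cdot u=aub^t$. The element
$$\delta(r)=r\otimes1-1\otimes r^t$$
acts as $\ad r$. The operators $\delta(X)$ and $\delta(Y)$ are those attached to the nonsingular pair
$$\wt P(x,y)=P(x)-P(y),\qquad\wt Q(\xi,\eta)=Q(\xi)-Q(-\eta).$$
All the preceding results apply to this \emph{doubled pair}, and we denote the corresponding objects by $\wt\Gamma$, $\wt\R$, $\wt\A$. For $\gamma\in\Gamma$ let $W_\gamma\subset\wt V$ be the graph of $\gamma$.

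Until the end of 6.3 we suppose that $(P,Q)$ is indecomposable and has no reducing flag.

\begin{lemma}\label{lem-double}\hfill

\noindent 1) Every proper coisotropic stable subspace of the doubled pair is one of the Lagrangian subspaces $W_\gamma\times W_\gamma^\perp$, $\gamma\in\Gamma$.

\noindent 2) If $\Theta=\emptyset$, then $\wt\R=\R\otimes\R$. Otherwise $\wt\R$ is spanned by the elements $a\otimes b^t+\alpha(b)\otimes\alpha(a)^t$ with $a,b\in\R$. In both cases $\delta(\go r)\subset\wt\R$.
\end{lemma}

\begin{proof}
1) Changing $\eta$ into $-\eta$, we identify $T^*\wt V$ with $T^*V\times T^*V$. The shears then act diagonally, and the symplectic form of the second factor is reversed. Let $\Lambda$ be a coisotropic stable subspace. Its two projections are stable and coisotropic, so both are equal to $T^*V$. Write $\Lambda\cap(T^*V\times0)=(U\times U')\times0$. By Theorem \ref{th-linear}, $\dim U=\dim U'=\frac12\dim\Lambda-n$.

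Apply a shear to two points of $\Lambda$ which differ by an element $u\in U$. We find that $\varphi(x+u)-\varphi(x)\in U'$ for all $x\in V$. So $U$ and $U'^\perp$ are orthogonal for the Hessian of $P$ at every point. In the same way $U'$ and $U^\perp$ are orthogonal for the Hessian of $Q$. If $d\geq3$ and $u\in U\cap U'^\perp$, then $\partial_u^2P=0$, whence $\varphi(u)=0$ and $u=0$. If $e\geq3$ we get likewise $U'\cap U^\perp=0$. In either case $V=U\oplus U'^\perp$ by dimension, and the pair splits along this decomposition. Hence $U=V$ or $U=0$.

If $U=V$, then $\Lambda$ is the whole space. If $U=0$, then $\Lambda$ is Lagrangian. It is then the graph of a linear symplectic map which commutes with $\TT$, that is, of some $\gamma\in GL(V)$. This map also commutes with the shears, hence with $\varphi$ and $\psi$. Euler's identity gives $\gamma\in\Gamma$.

2) Let $\pi$ be the projection of $\wt V$ on the first summand, and let $g\in\wt\Gamma$. The doubled pair splits along $\pi$ and along $\pi'=g\pi g^{-1}$. As $\max(d,e)\geq3$, these idempotents commute. By indecomposability $\pi'$ is $0$ or $1$ on each summand, so $\pi'=\pi$ or $\pi'=1-\pi$. In the first case $g\in\Gamma\times\Gamma$. In the second case $g$ acts by $a\otimes b\mapsto\theta_1(b)\otimes\theta_2(a)$ with $\theta_i\in GL(V)$. Such a map fixes $\delta(X)$ and $\delta(Y)$ if and only if $\theta_1,\theta_2\in\Theta$. It then acts on $\R\otimes\R$ by $a\otimes b^t\mapsto\alpha(b)\otimes\alpha(a)^t$, and the assertions follow.
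\end{proof}

\subsection{Some holonomic modules}\hfill

For $\gamma\in\Gamma$, let $L_\gamma\subset\wt\D$ be the span of the linear functions vanishing on $W_\gamma$ and of the derivations along $W_\gamma$. Put $F_\gamma=\wt\D/\wt\D L_\gamma$. After a linear symplectic change of generators, $F_\gamma$ is the module of polynomials. So it is simple and its endomorphisms are scalars. The module $F_1$ is $\D$, with generator $1$. The other $F_\gamma$ are twists of $F_1$ by elements of $1\times\Gamma$. Hence each $F_\gamma$ is isomorphic to $\D$ as a graded $\R\otimes\R$-module.

\begin{lemma}\label{lem-semisimple}
Let $I$ be a graded left ideal of $\wt\D$ with $\operatorname{Ch}(\wt\D/I)\subset\bigcup_\gamma W_\gamma\times W_\gamma^\perp$. Then $\wt\D/I$ is a finite direct sum of modules $F_\gamma$.
\end{lemma}

\begin{proof}
The module is holonomic, so it has finite length. Let $N$ be a simple subquotient. If a form $f\in\C[\wt V]$ vanishes on all the $W_\gamma$, then a power of $f$ lies in $\gr I$. As $I$ is graded, this power lies in $I$ (see \ref{ss-def}). Since $\ad f$ is locally nilpotent, $f$ acts locally nilpotently on $N$. An associated prime of the $\C[\wt V]$-module $N$ therefore contains the ideal of some $W_\gamma$. So the linear functions vanishing on $W_\gamma$ kill a nonzero vector, and by simplicity they act locally nilpotently on $N$. Symmetrically, the derivations along some $W_{\gamma'}$ act locally nilpotently on $N$.

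If $[\partial,x]=1$ and $xv=0$, then $x^k\partial^kv=(-1)^kk!\,v$. So $x$ and $\partial$ cannot both be locally nilpotent on $N$, and this forces $\gamma=\gamma'$. The commuting operators of $L_\gamma$ then have a common null vector, and $N\simeq F_\gamma$.

It remains to see that $\operatorname{Ext}^1(F_\gamma,F_{\gamma'})=0$ for all $\gamma,\gamma'$. The Ext groups are computed by the Koszul complex of $L_\gamma$ acting on $F_{\gamma'}$. Choose canonical generators of $\wt\D$ such that $L_{\gamma'}$ is spanned by $\partial_1,\dots,\partial_{2n}$ and $L_\gamma$ by $x_1,\dots,x_k,\partial_{k+1},\dots,\partial_{2n}$. The complex is a tensor product of complexes in one variable, and its cohomology is concentrated in degree $k$. But $k=\dim L_\gamma/(L_\gamma\cap L_{\gamma'})=2\operatorname{rank}(\gamma-\gamma')$ is even. (This computation is the one underlying \cite{AFLS}.)
\end{proof}

\begin{lemma}\label{lem-finite}
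A finite dimensional graded subspace $K\subset\D$ which is stable under $\ad X$ and $\ad Y$ consists of constants.
\end{lemma}

\begin{proof}
Suppose $K\ne0$. The space $\gr K$ is bigraded and stable under $\ad P$ and $\ad Q$. Choose a nonzero $f\in\gr K$ of bidegree $(a,b)$ with $ea+db$ maximal. Then $\{P,f\}=\{Q,f\}=0$, so the zero set of $f$ is stable. By Theorem \ref{th-linear} there is no stable hypersurface, since $2n-1$ is odd. Hence $a=b=0$.
\end{proof}

\begin{prop}\label{prop-double}
Consider the ideals $I_j^m=I_j^m(b)$ and $I_j=I_j(b)$ of \ref{ss-ideals} for the doubled pair.

\noindent 1) There is a polynomial $m(j)$ such that $I_j=I_j^{m(j)}$ for all $j\geq1$.

\noindent 2) $\delta(\R)\subset I_j$ for all $j\geq1$.
\end{prop}

\begin{proof}
1) By Lemmas \ref{lem-char} and \ref{lem-double}, the module $\wt\D/I_j^{Cj}$ has its characteristic variety in $\bigcup W_\gamma\times W_\gamma^\perp$. We may suppose that it is nonzero; it is then holonomic. By (AL), the ideal $\gr I_j^{Cj}$ is generated in degrees at most $K(j)$, for some polynomial $K$. As it has codimension $2n$, it contains a regular sequence of $2n$ forms of degree $K(j)$. So its multiplicity is at most $K(j)^{2n}$. The length of a holonomic module is bounded by its multiplicity (\cite{Co}, Chapter 10). Therefore the chain $(I_j^m)_{m\geq Cj}$ has at most $K(j)^{2n}$ strict inclusions. Since $I_j^{m+1}=I_j^m+I_j^mX+I_j^mY$, the chain is constant from its first equality on. We can take $m(j)=Cj+K(j)^{2n}$.

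2) The space
$$\Hom_{\wt\D}(\wt\D/I_j,F_\gamma)=\{v\in F_\gamma\mid I_jv=0\}$$
is graded, and it has finite dimension by Lemma \ref{lem-semisimple}. It is stable under $\wt\A$ because $I_j\wt\A\subset I_j$. Under the identification of $F_\gamma$ with $\D$ it thus consists of constants, by Lemma \ref{lem-finite}. So it is killed by $\delta(r)$ for each $r\in\R$. Since $\wt\D/I_j$ is a direct sum of modules $F_\gamma$, the operator $\delta(r)$ kills the class of $1$ in $\wt\D/I_j$.
\end{proof}

\subsection{Description of $\go a$}

\begin{theorem}\label{th-lie}
Let $(P,Q)$ be a nonsingular indecomposable pair with no reducing flag, and let $\go r$ be defined by \eqref{eq-r}. The Lie algebra generated by $P(x)$ and $Q(\partial)$ is
$$\go a=[\go r,\go r].$$
\end{theorem}

\begin{proof}
The operators $X$, $Y$ and $E+\frac n2$ belong to $\go r$. As $[E,X]=dX$ and $[E,Y]=-eY$, we have $\go a\subset[\go r,\go r]$.

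Let $r\in\go r$. The elements $\delta(r)$ and $\delta(Y)$ lie in $\wt\R$, and $\delta(r)^t=\delta(r^t)$. By Proposition \ref{prop-double} we can apply Proposition \ref{prop-transfer} to the doubled pair, and we get
$$\delta(r)\,\wt\R\,\delta(Y)\subset\wt\A .$$
Now $\go a$ is an $\wt\A$-submodule of $\D$. Letting both sides act on $X$, we obtain
$$[r,\wt\R\cdot H]\subset\go a,\qquad\text{where }H=[Y,X].$$
The operator $H$ is nonzero, its symbol being $\langle\psi(\xi),\varphi(x)\rangle$. As $\R$ is simple, $\R H\R=\R$. If $\Theta=\emptyset$ this means that $\wt\R\cdot H=\go r$. Otherwise $\alpha(H)=-H$, and by Lemma \ref{lem-double} the space $\wt\R\cdot H$ is spanned by the $aHb-\alpha(aHb)$ with $a,b\in\R$. Again $\wt\R\cdot H=\go r$. Hence $[\go r,\go r]\subset\go a$.
\end{proof}

\begin{rem}
By \cite{AFLS}, the codimension of $[\R,\R]$ in $\R$ is the number of conjugacy classes of $\Gamma$ whose elements do not have the eigenvalue $1$.
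\end{rem}

\subsection{Forms in general position}

\begin{cor}\label{cor-generic}
Let $(P,Q_0)$ be a nonsingular pair, put $k=\gcd(d,e)$, and let $Q=gQ_0$ with $g$ in a suitable dense open subset of $GL(V)$. Then $\Gamma$ is the group $\mu_k$ of scalar $k$-th roots of unity, and $\A=\R=\D^{\mu_k}$. Moreover:

\noindent 1) If $d$ and $e$ are even and have the same $2$-adic valuation, then $\Theta\neq\emptyset$ and $\go a$ is the derived algebra of the skew elements of $\R$.

\noindent 2) In all other cases $\go a=[\R,\R]$, which has codimension $k-1$ in $\R$. In particular $\go a=\D$ if $d$ and $e$ are coprime.
\end{cor}

\begin{proof}
We show that for general $g$ there is no reducing flag, the pair is indecomposable, and $\Gamma\cup\Theta$ consists of scalars. This is clear for $n=1$, so let $n\geq2$.

Suppose that $(U,W)$ is a reducing flag. Polarizing the identity $\langle u,\varphi(w)\rangle=0$ ($u\in U$, $w\in W$) gives $\varphi(U)\subset W^\perp$, and similarly $\psi(W^\perp)\subset U$. So $U\times W^\perp$ contains a stable plane (Remark \ref{rem-plane}). This plane defines a common point of the two varieties
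$$\{([x],[\varphi(x)])\mid P(x)=0\},\qquad\{([\psi(\xi)],[\xi])\mid Q(\xi)=0\}.$$
They have dimension $n-2$, and they lie in the homogeneous variety $\langle x,\xi\rangle=0$ of dimension $2n-3$. For general $g$ they are disjoint \cite{Kl}.

By symmetry we may suppose $d\geq3$. The partial derivatives of $P$ form a regular sequence in degree at least $2$, so no nonzero linear vector field kills $P$. Hence only finitely many $\theta$ satisfy $\theta P=\pm P$. By Lemma \ref{lem-harrison}, $P$ splits along only finitely many idempotents. Each non scalar one among these endomorphisms preserves $\C Q$, respectively splits $Q$, only for $g$ in a proper closed set. Indeed the conjugates of a non scalar element generate a group containing $SL(V)$, and a form which splits along all the conjugates of a non scalar idempotent is additive.

It follows that $\Gamma=\mu_k$, and that $\Theta$ is the set of scalars $\zeta$ with $\zeta^d=-1$ and $\zeta^e=(-1)^{e+1}$. Such a scalar exists exactly in case 1). We conclude by Theorems \ref{th-assoc} and \ref{th-lie}.
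\end{proof}

\section{Singular forms}

\subsection{The fibres of the gradient map}\hfill

In this section $P$ is any form of degree $d\geq3$ on $V=\C^n$ whose gradient map $\varphi$ is dominant, and $Q=\overline P$ is the form with the conjugate coefficients. We use the notations of \ref{ss-def}. The algebras $B$ and $B'$ are conjugate, so they have the same transcendence degree $\nu$. For $f\in\cP$ and $b\in B$, restricting $\exp(-\ad b)f$ to $\xi=0$ shows that
\begin{equation}\label{eq-fb}
f_b(x):=f(x,db(x))\in B .
\end{equation}

\begin{prop}\label{prop-span}
A general fibre of $\varphi$ is contained in a linear subspace of dimension $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal C\subset T^*V$ be the closure of the union of the graphs of the $db$, $b\in B$. It is the closure of a vector bundle of rank $\nu$ over an open subset of $V$. So it is irreducible of dimension $n+\nu$, and it is $\TT$-invariant. Define $\mathcal C'$ in the same way from the points $(db'(\xi),\xi)$, $b'\in B'$.

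Let $f\in\cP$ and $b\in B$. The function $f-f_b$ vanishes on the graph of $db$, which is Lagrangian; so its Hamiltonian field is tangent to this graph. The field of $f_b$ at $(x,db(x))$ is tangent to the line $(x,db(x)+\C\,df_b(x))$, which lies in $\mathcal C$. Hence the field of $f$ is tangent to $\mathcal C$. In particular $\mathcal C$ is preserved by the maps $(x,\xi)\mapsto(x+db'(\xi),\xi)$.

Since $\mathcal C$ contains the graph of $\varphi$ and is $\TT$-invariant, it contains $0\times V^*$. Thus $\mathcal C\supset\mathcal C'$, and $\mathcal C=\mathcal C'$ by dimension. For general $\xi$, the fibre of $\mathcal C'$ over $\xi$ is a linear space of dimension $\nu$, and it contains $\varphi^{-1}(\xi)$.
\end{proof}

\begin{prop}\label{prop-field-sing}
If $\nu=n$, the conclusion of Proposition \ref{prop-field} holds.
\end{prop}

\begin{proof}
Let $\Omega\subset T^*V$ be the open set where the $df$, $f\in\cP$, span the cotangent space. It is not empty, since $B\otimes B'\subset\cP$. A proper stable set has codimension at least $2$. Indeed the equation of an irreducible stable hypersurface is invariant under the shears. It then Poisson commutes with $\cP$, so its differential vanishes on $\Omega$, which is absurd.

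Define $\Sigma$ as in the proof of Proposition \ref{prop-field}, and let $\Sigma_0$ be the union of the components of dimension $2n$ of $\Sigma\cap(\Omega\times\Omega)$. On $\Omega$ the elements of $\cP$ provide local coordinates. Thus $\Sigma\cap(\Omega\times\Omega)$ is locally contained in the graph of a holomorphic map, and the first projection $\Sigma_0\to\Omega$ is \'etale. Let $\Omega_0$ be the open set over which its fibres have maximal cardinality. The complement of $\Omega_0$ in $T^*V$ is stable, so it has codimension at least $2$ and $\Omega_0$ is simply connected. Over $\Omega_0$ the finite covering $\Sigma_0$ is therefore a union of graphs of holomorphic maps $\gamma$, and these extend to $T^*V$.

Each $\gamma$ commutes with the connected group $\TT$. So it is linear and preserves $V$ and $V^*$. It fixes $\cP$ pointwise, so $\{f\circ\gamma,g\circ\gamma\}=\{f,g\}\circ\gamma$ for $f,g\in\cP$, and $\gamma$ is symplectic. Hence $\gamma\in\Gamma$. Conversely each element of $\Gamma$ gives a sheet. Thus $\Gamma$ is finite, $\cP$ separates the general $\Gamma$-orbits, and $\Frac\cP=\C(T^*V)^\Gamma$.

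Finally let $g\in\C[V]^\Gamma$, and write $g=f/h$ with $f,h\in\cP$. As $\nu=n$, we have $h_b\ne0$ for some $b\in B$. Then $g=f_b/h_b\in\Frac B$ by \eqref{eq-fb}. The same argument applies to $B'$.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{th-singular}
Let $P$ be a form of degree $d\geq3$ such that $\varphi^{-1}(\xi)$ spans $V$ for general $\xi\in V^*$. Then the group $\Gamma$ of the pair $(P,\overline P)$ is finite, and the conclusions of Theorem \ref{th-howe} hold for this pair.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-span} and \ref{prop-field-sing}, $\Gamma$ is finite and Lemma \ref{lem-local} applies. Let $L$ be an $\A$-linear map between $\R$-submodules of $\C[V]$. For $r\in\R$ choose $0\ne b\in B$ with $br\in\A$. Then $b(Lr-rL)=0$, so $L$ is $\R$-linear. By Lemma \ref{lem-interpolation}, the $M_\sigma$ are therefore pairwise non isomorphic over $\A$, and the commutant of $\A$ is spanned by $\Gamma$.

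The operators $X$ and $Y$ are adjoint for the Hermitian product $(f,g)=(\overline g(\partial)f)(0)$. So the orthogonal projection on a graded $\A$-submodule of $\C[V]$ is $\A$-linear, and hence $\R$-linear. It follows that $M_\sigma$ has no proper nonzero graded $\A$-submodule. Now let $0\ne v\in M_\sigma$ be arbitrary. Some homogeneous $a\in\A$ maps the top component of $v$ to a nonzero vector of least degree in $M_\sigma$. It kills the other components of $v$. Thus $\A v$ contains a nonzero homogeneous vector, and $\A v=M_\sigma$.
\end{proof}

\begin{cor}
Theorem \ref{th-singular} applies if $n\geq 2$ and the polar map $\PP(V)\dashrightarrow\PP(V^*)$ of $P$ has degree greater than $(d-1)^{n-2}$. In particular it applies if the projective hypersurface $P=0$ has isolated singularities, whose Milnor numbers satisfy
$$\sum\mu<(d-2)(d-1)^{n-2}.$$
\end{cor}

\begin{proof}
If the polar map has degree $D$, a general fibre of $\varphi$ has $(d-1)D$ points. If it lies in a hyperplane, B\'ezout's theorem gives $(d-1)D\le(d-1)^{n-1}$. For isolated singularities one has $D=(d-1)^{n-1}-\sum\mu$ (see \cite{DP}).
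\end{proof}

\begin{rem}
The inequality must be strict. The curve $x_2^d=x_1^{d-1}x_3$ has $\sum\mu=(d-2)(d-1)$, and its group $\Gamma$ contains a torus.
\end{rem}

\end{document}
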